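\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rexample}[theorem]{Running Example}

\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CoverRegions}{\textsc{CoverByRegions}}
\newcommand{\CoverHGraph}{\textsc{HGraphCovering}}

\title{Geometric Covering under Hard Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane and a set of disks with capacities, the
task is to choose as few disks as possible, each at most once, and to
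assign every point to a chosen disk containing it without exceeding any
capacity. For disks of arbitrary radii, the best ratio known without
enlarging the disks was logarithmic. We give an $O(1)$-approximation
when the capacities are equal and, more generally, when a larger disk
never has a smaller capacity. For arbitrary capacities we give an
$O(\log\log n)$-approximation, and show that this matches the
integrality gap of the natural LP. The algorithms come from one
reduction that applies to every set system. We also prove that if the
disks have weights, then no constant ratio is possible unless
$\mathsf{P}=\mathsf{NP}$, even with equal capacities.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and examples.}
An operator has a list of rooftops on which it may install base
stations. Each station has a range and can serve a limited number of
customers. The operator wants to serve everybody with as few stations as
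possible. If the limits are ignored, this is geometric set cover, where
geometry is known to help. For disks there is an approximation scheme
\cite{MR10}, and there is a constant factor approximation even with
weights \cite{Var10,CGKS12}.

The limits change the problem considerably. Picture a long chain of
overlapping stations, all of them full. A new customer at one end may be
served by opening a station at the other end, and passing one customer
along each link of the chain. So the usefulness of a station is no
longer determined by the customers within its range. The usual ways
around this difficulty are to allow several copies of a station, or to
stretch the ranges. Neither is available if a rooftop holds one mast and
its range is fixed by a license.

\subsection*{Modeling.}

\begin{problem}[\CoverRegions]
We are given $n$ points and $m$ regions, where region $v$ has a positive
integer capacity $u_v$. Find a smallest set of regions, together with an
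assignment of every point to a region of the set that contains it, such
that each region $v$ receives at most $u_v$ points.
\end{problem}

The capacities are \emph{hard}, meaning that a region can be chosen only
once. They are \emph{uniform} if they are all equal. For disks, they are
\emph{monotone} if a disk of strictly larger radius never has a smaller
capacity. Uniform capacities are monotone, and so are arbitrary
capacities on congruent disks.

The greedy algorithm is an $O(\log n)$-approximation \cite{Wol82}.
Bandyapadhyay \emph{et al.}\ \cite{BBIV20} obtained a constant ratio for
uniform and monotone capacities, provided that the chosen disks may be
enlarged by a factor of $1+\eps$. The question we address is whether a
constant ratio is possible with the disks as given.

\paragraph{Hypergraph framework.}
Regard the regions as vertices, and identify each point with the set of
regions containing it. This gives the following problem, in which
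hyperedges may repeat.

\begin{problem}[\CoverHGraph]
We are given a hypergraph $G=(V,E)$ with $m$ vertices, $n$ hyperedges,
and positive integer capacities $u_v$. Find a smallest set $S\subseteq V$
such that every hyperedge can be assigned to one of its vertices in $S$,
with at most $u_v$ hyperedges assigned to each $v$.
\end{problem}

We may assume that $u_v\le n$. The \emph{level} of $v$ is
$\ell(v)=\lfloor\log_2 u_v\rfloor$, and $L$ denotes the number of
distinct levels. Thus $L=1$ for uniform capacities, and
$L\le 1+\log_2 n$ in all cases.

\subsection*{Our results.}
\begin{itemize}[leftmargin=*]
\item \textsf{Main result.} In every hypergraph, covering with hard
capacities reduces, with a constant factor loss, to an uncapacitated
problem in which each hyperedge must be hit by a vertex of high enough
level (Theorem~\ref{thm:main}).

\item \textsf{Disks.} We get an $O(1)$-approximation for disks with
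monotone capacities (Theorem~\ref{thm:monotone}). This answers the
question above.

\item \textsf{Regions with low union complexity.} For disks and
pseudo-disks with arbitrary capacities, the ratio is $O(\log 2L)$. This
is $O(1)$ for uniform capacities and $O(\log\log n)$ in general
(Corollary~\ref{cor:pseudo}). The same bounds hold for balls in planar
graphs.

\item \textsf{Stabbing, and bounded VC dimension.} We get an
$O(d)$-approximation for stabbing boxes in $\mathbb{R}^d$ by
axis-orthogonal hyperplanes with hard capacities. For hypergraphs of VC
dimension $d$ the ratio is $O(d\log(2\,\opt))$. See
Section~\ref{sec:more}.

\item \textsf{Integrality gap.} For disks with arbitrary capacities, the
gap of the natural LP is $\Theta(\log\log n)$ (Theorem~\ref{thm:gap}).
We do not know whether some other method gives a constant ratio in this
case.

\item \textsf{Hardness.} If the disks have weights, then approximating
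the problem within any constant is NP-hard, even for uniform capacities
(Theorem~\ref{thm:hard}).
\end{itemize}

\paragraph{Main technical contribution.}
Our rounding resembles the scheme of Ene, Har-Peled and Raichel
\cite{EHR11} for geometric packing. They select regions at random
according to the LP, and then repair the sample. To control the repairs,
they use a second random sample to show that conflicts are few, and they
order the regions so that the one with the least resistance comes last.
All that this needs from the geometry is that every subfamily has few
shallow cells.

With hard capacities there are two obstacles to such a scheme. First,
the LP gives each disk an arbitrary subset of its points, and these
subsets have no geometric structure. We replace this assignment by a
single threshold per point, the median level of the disks serving it.
The number of shallow cells then grows by only a factor of $L$, and this
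factor enters the ratio logarithmically. For monotone capacities, a new
counting argument removes it altogether.

Second, a disk with a large LP value cannot be oversampled, so its
overflow has to be removed exactly. We show that a repair costing $g$
disks is needed only with probability $O(1/g)$. The overflowing disk can
therefore pay for its own repair.

\paragraph{Previous work.}
Chuzhoy and Naor \cite{CN06} gave a $3$-approximation for unweighted
vertex cover with hard capacities, and showed that the weighted version
is as hard as set cover. For hyperedges of size at most $f$, the ratio
$O(f)$ of Saha and Khuller \cite{SK12} was later improved to $f$
\cite{Kao17,Won17}. These bounds do not help here, since a point can lie
in many disks. We borrow from \cite{CN06} the plan of taking the vertices
of large LP value outright, and relieving them by sampling and
alteration.

On the geometric side, the algorithms of \cite{GR14,BBIV20} enlarge the
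balls. Berman \emph{et al.}\ \cite{BKL12} reduce uniform capacities to
ordinary set cover when regions can be reused. Mishra \emph{et al.}\
\cite{MJDR19} report an approximation scheme for congruent disks with a
common capacity. For stabbing boxes with hard capacities, Even
\emph{et al.}\ \cite{ELRSSS08} obtain the ratio $O(d)$ using up to two
copies of each hyperplane. To our knowledge, nothing better than the
greedy bound was known for disks of arbitrary radii with uniform
capacities, or for congruent disks with arbitrary capacities.

Our uncapacitated problem is a \emph{priority} covering problem.
Chakrabarty \emph{et al.}\ \cite{CGK10} used such problems for
column-restricted covering programs. In those programs a chosen set
offers its full supply to every element, so there is no assignment to
find. Banik \emph{et al.}\ \cite{BRR23} round priority cover within a
constant for congruent disks, and Section~\ref{sec:monotone} extends
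this to priorities that are monotone in the radius. Our thresholds are a
form of filtering \cite{LV92}, and our split into deep and shallow points
resembles the one in \cite{IV18}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the LP and the tools for uncapacitated
rounding. Section~\ref{sec:alg} contains the reduction, and
Section~\ref{sec:apps} its direct applications. Monotone capacities are
treated in Section~\ref{sec:monotone} and the lower bounds in
Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We assume that the instance is feasible, which can be tested by a flow
computation. Our algorithms are randomized and always return a feasible
solution. An \emph{$\alpha$-approximation} has expected size at most
$\alpha\cdot\opt$.

\subsection{The LP and the threshold hypergraph}

The variable $y_v$ indicates that $v$ is chosen. For $v\in p$, the
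variable $x_{pv}$ indicates that the hyperedge $p$ is assigned to $v$.
For $v\notin p$ we set $x_{pv}=0$.
\begin{align*}
\min\quad & \textstyle\sum_{v} y_v\\
& \textstyle\sum_{v} x_{pv}=1 && \forall p\in E,\\
& \textstyle\sum_{p} x_{pv}\le u_v y_v && \forall v\in V,\\
& 0\le x_{pv}\le y_v\le 1 && \forall p\in E,\ v\in V.
\end{align*}
Let $\En\le\opt$ be the optimal value, called the \emph{energy} in
\cite{EHR11}. Since the capacities are integers, flow integrality shows
that a set $S$ is feasible as soon as the hyperedges can be assigned to
it \emph{fractionally} within the capacities.

A \emph{trace} on $X\subseteq V$ is a set of the form $p\cap X$ with
$p\in E$. The set $X$ is \emph{shattered} if all its subsets are traces
on $X$. The \emph{VC dimension} is the largest size of a shattered set.

\begin{definition}
For $\gamma\ge1$, a hypergraph is \emph{$\gamma$-sparse} if every vertex
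set $X$ has at most $\gamma|X|$ distinct traces of size two.
\end{definition}

This is the part of the growth condition of \cite{EHR11} that concerns
pairs. Every pair in a shattered set is a trace on it, so a
$\gamma$-sparse hypergraph has VC dimension at most $2\gamma+1$.

\begin{definition}
A hypergraph is \emph{$\alpha$-roundable} if the following can be done
in randomized polynomial time. The input is a family $\F$ of hyperedges
and a vector $y\ge0$ with $\sum_{v\in p}y_v\ge1$ for all $p\in\F$. The
output is a subset of the support of $y$ that meets every member of $\F$
and has expected size at most $\alpha\sum_v y_v$.
\end{definition}

\begin{definition}
For $p\in E$ and an integer $t$, let $p^t=\{v\in p:\ell(v)\ge t\}$. The
\emph{threshold hypergraph} $G^{\ge}$ has vertex set $V$, and its
hyperedges are all the sets $p^t$.
\end{definition}

\begin{lemma}\label{lem:threshold}
If $G$ is $\gamma$-sparse, then $G^{\ge}$ is $\gamma L$-sparse. If $G$
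has VC dimension $d$, then $G^{\ge}$ has VC dimension at most $d+1$.
\end{lemma}
\begin{proof}
The trace of $p^t$ on $X$ is the trace of $p$ on
$\{v\in X:\ell(v)\ge t\}$. There are at most $L$ nonempty sets of the
latter form, which gives the first claim.

Now let $G^{\ge}$ shatter $X$, and let $a\in X$ have the lowest level. If
$a\in p^t$ then $p^t\cap X=p\cap X$. Hence $G$ shatters
$X\setminus\{a\}$.
\end{proof}

\subsection{Basic tools}

Throughout this subsection the hypergraph is $\gamma$-sparse and has VC
dimension at most $d$, where $1\le d\le 3\gamma$. For $k\ge2$ put
\[
\varphi(k)=(7\gamma k)^d
\qquad\text{and}\qquad
\psi(k)=\ln\bigl(k\,\varphi(k)\bigr).
\]
The techniques here are known. The count of conflicts and the ordering
are those of \cite{CS89,CH12,EHR11}, and the passage from pairs to larger
traces is in the spirit of \cite{BPR13}. Repeated halving is due to
Varadarajan \cite{Var10} and Chan \emph{et al.}\ \cite{CGKS12}. We give
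the proofs because we need the dependence on $\gamma$.

\begin{lemma}\label{lem:traces}
A nonempty vertex set $X$ has at most $\varphi(k)|X|$ traces of size at
most $k$.
\end{lemma}
\begin{proof}
Call these traces \emph{small}. Two vertices of $X$ \emph{conflict} if
some small trace contains both. Fix $Y\subseteq X$, and sample each
vertex of $Y$ with probability $1/k$. A conflicting pair in $Y$ is a
trace on the sample with probability at least
$k^{-2}(1-1/k)^{k-2}\ge 1/(ek^2)$. The expected number of traces of size
two on the sample is at most $\gamma|Y|/k$. So $Y$ contains at most
$e\gamma k|Y|$ conflicting pairs, and some vertex of $Y$ conflicts with
at most $6\gamma k$ others in $Y$. By repeatedly placing such a vertex
last, we order $X$ so that every vertex conflicts with at most
$6\gamma k$ earlier ones.

A set shattered by the small traces has at most $d$ vertices, and they
conflict pairwise. Counting by the last vertex, there are at most
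$1+|X|(6\gamma k+1)^{d-1}\le\varphi(k)|X|$ such sets. By Pajor's lemma
\cite{Paj85}, a set family shatters at least as many sets as it has
members.
\end{proof}

The bound remains valid when $X$ is a multiset of vertices, because a
trace is determined by its restriction to the distinct vertices of $X$.

\begin{lemma}\label{lem:half}
Let $X$ be a multiset of vertices, and let every hyperedge of $\F$
contain at least $k$ elements of $X$. Let $X'$ keep each element of $X$
independently with probability $1/2$. One can compute $A\subseteq X$,
with $\Ex|A|\le|X|/k^2$, such that every hyperedge of $\F$ that misses
$A$ contains at least $k/2-\sqrt{k\psi(k)}$ elements of $X'$.
\end{lemma}
\begin{proof}
The \emph{resistance} of an element of $Y\subseteq X$ is the number of
traces on $Y$ of size at most $k$ that contain it. By
Lemma~\ref{lem:traces} and averaging, some element has resistance at most
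$k\varphi(k)$. Put an element of least resistance last and order the rest
recursively. This gives an order $v_1,v_2,\ldots$ of $X$.

The \emph{head} of a hyperedge of $\F$ is the set of its first $k$
elements. A head ending at $v_i$ is a trace of size $k$ on
$\{v_1,\ldots,v_i\}$. So there are at most $k\varphi(k)|X|$ distinct
heads. By Hoeffding's inequality, a head keeps fewer than
$k/2-\sqrt{k\psi(k)}$ elements with probability at most
$e^{-2\psi(k)}=(k\varphi(k))^{-2}$. For each head where this happens, add
its last element to $A$. Then $\Ex|A|\le|X|/(k\varphi(k))\le|X|/k^2$.
\end{proof}

\begin{lemma}\label{lem:hit}
The hypergraph is $O(d\log 2\gamma)$-roundable.
\end{lemma}
\begin{proof}
We may assume $y\le1$. Put $Y=\sum_v y_v$ and $K=Cd\ln(2\gamma)$, where
$C$ is a large absolute constant. Let $k_0=|V|$, and let $X_0$ contain
$\lfloor 2k_0y_v\rfloor$ copies of each vertex $v$. Every hyperedge of
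$\F$ contains at least $2k_0-|V|=k_0$ elements of $X_0$.

While $k_j>K$, apply Lemma~\ref{lem:half} to $X_j$ and $k_j$. Add the set
$A$ to the output, discard the hyperedges it hits, and continue with
$X_{j+1}=X'$ and $k_{j+1}=\lceil k_j/2-\sqrt{k_j\psi(k_j)}\,\rceil$. When
the process stops, at index $J$, add $X_J$ to the output.

The sequence $k_j$ is deterministic, and it satisfies
\[
(1-\delta_j)\,k_j/2\le k_{j+1}\le k_j/2,
\qquad\text{where }\delta_j=2\sqrt{\psi(k_j)/k_j}.
\]
Writing $s_j=k_j/K$, we have $\psi(k_j)\le 2d\ln(7\gamma K)(1+\ln s_j)$.
For $j<J$ the numbers $s_j$ exceed $1$ and at least halve at each step.
Hence $\sum_{j<J}\delta_j=O\bigl(\sqrt{d\ln(7\gamma K)/K}\bigr)$. Since
$d\le3\gamma$, this is at most $1/2$ when $C$ is large.

It follows that $k_j\ge k_02^{-j-1}$ for all $j\le J$. In particular
$k_J\ge1$, so $X_J$ hits all the remaining hyperedges. Also
$\Ex|X_j|\le 2k_0Y2^{-j}\le4k_jY$. The expected size of the output is
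therefore at most $4KY+\sum_{j<J}4Y/k_j=O(KY)$.
\end{proof}

\section{Approximate covering for hypergraphs}\label{sec:alg}

In this section $G$ is an arbitrary hypergraph for which $G^{\ge}$ is
$\alpha$-roundable.

\subsection{The algorithm}

Solve the LP, and discard the vertices with $y_v=0$. A vertex is
\emph{heavy} if $y_v>1/48$, and \emph{light} otherwise. Let $H$ be the set
of heavy vertices. We say that a vertex set $W$ \emph{carries} the amount
$\sum_{v\in W}x_{pv}$ of the hyperedge $p$. Let $z_p$ be the amount that
the light vertices carry. The hyperedge $p$ is \emph{deep} if
$z_p\ge1/4$, and \emph{shallow} otherwise.

Deep hyperedges will be served entirely by light vertices, using at most
two thirds of their capacities. Shallow hyperedges will be served by $H$,
with help from the remaining third.

\subsubsection{Deep hyperedges}

\begin{enumerate}[label=(D\arabic*),leftmargin=*]
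\item For each deep $p$, let $t(p)$ be the largest integer such that the
light vertices of level at least $t(p)$ carry at least $1/8$ of $p$. The
light vertices in $p^{t(p)}$ are \emph{eligible} for $p$.

\item Give each deep hyperedge one unit of demand, and let
$\Gamma=\emptyset$. Suppose there is a light $v\notin\Gamma$ such that
the deep hyperedges for which $v$ is eligible have total remaining demand
at least $u_v/3$. Then add $v$ to $\Gamma$, and assign exactly $u_v/3$ of
this demand to $v$, fractionally if necessary. Repeat until there is no
such $v$.

\item Let $\F$ consist of the sets $p^{t(p)}$ for those deep $p$ of which
$\Gamma$ carries less than $1/16$. Let $y'_v=16y_v$ for light
$v\notin\Gamma$, and $y'_v=0$ otherwise. Round $y'$ to a set $A$ that hits
every member of $\F$.
\end{enumerate}

Step (D3) is legitimate. If $\Gamma$ carries less than $1/16$ of $p$, then
the eligible vertices outside $\Gamma$ carry more than $1/16$ of it. Since
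$x_{pv}\le y_v$, they have $y'$-weight at least $1$.

\begin{rexample}
For disks with a common capacity $u$, all thresholds are equal. Step (D2)
takes light disks as long as one of them contains $u/3$ units of unserved
demand. After that, no other light disk can be overloaded by what remains,
and (D3) is an ordinary instance of geometric set cover.
\end{rexample}

\subsubsection{Shallow hyperedges}

For a shallow $p$ and a light $v$, let $a_{pv}=x_{pv}/(3y_v)\le1/3$. This
is the amount of $p$ that $v$ offers to take if it is chosen. A set $S$ of
light vertices can thus take
\[
c_p(S)=\min\Bigl(1,\ \sum_{v\in S}a_{pv}\Bigr)
\]
of $p$. The rest of $p$ will be divided among the heavy vertices in the
proportions $w_{ph}=x_{ph}/(1-z_p)$, which add up to $1$ over $h\in H$.
For $h\in H$, define
\[
F_h(S)=\sum_{p\text{ shallow}}w_{ph}\,c_p(S)
\qquad\text{and}\qquad
R_h=\sum_{p\text{ shallow}}w_{ph}\,z_p .
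\]
Here $F_h(S)$ is the relief that $h$ gets from $S$, and $R_h$ is the
relief it got in the LP. The function $F_h$ is monotone and submodular,
and $F_h(\emptyset)=0$.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item \emph{Selection.} Put each light vertex $v$ into a set $S_0$
independently with probability $48y_v$.

\item \emph{Alteration.} For each $h\in H$, build a set $B_h$ greedily.
Start from the empty set, and add a light vertex of largest marginal gain
for $F_h$ until $F_h(B_h)\ge R_h$. Let $S_1$ be the union of $S_0$ and of
all the sets $B_h$ for which $F_h(S_0)<R_h$.
\end{enumerate}

Lemma~\ref{lem:mean} below implies that the set of all light vertices has
$F_h$-value at least $R_h$, so the greedy process terminates. The
algorithm outputs $H\cup\Gamma\cup A\cup S_1$.

\subsection{Analysis}

\subsubsection{The output is feasible}

\begin{lemma}\label{lem:feasible}
The hyperedges can be assigned fractionally to the output within the
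capacities.
\end{lemma}
\begin{proof}
Consider first a deep hyperedge $p$, and the demand it has left after
(D2). If $\Gamma$ carries at least $1/16$ of $p$, assign this demand to
$\Gamma$, giving at most $16x_{pv}$ to each $v\in\Gamma$. Such hyperedges
put a load of at most $16y_vu_v\le u_v/3$ on $v$, in addition to the
$u_v/3$ from (D2).

Otherwise, assign the demand to a vertex of $A\cap p^{t(p)}$. That vertex
is eligible for $p$ and is not in $\Gamma$. By the stopping rule of (D2),
it receives less than $u_v/3$ in total. So the deep hyperedges use at most
two thirds of the capacity of any light vertex.

For a shallow $p$, assign the amount $c_p(S_1)$ to $S_1$, giving at most
$a_{pv}$ to each $v$. This puts a load of at most
$\sum_p x_{pv}/(3y_v)\le u_v/3$ on $v$. Assign the amount
$w_{ph}(1-c_p(S_1))$ to each $h\in H$. By (S2) we have $F_h(S_1)\ge R_h$.
So the load of $h$ is
\[
\sum_{p\text{ shallow}}w_{ph}-F_h(S_1)
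\le\sum_{p\text{ shallow}}w_{ph}(1-z_p)
=\sum_{p\text{ shallow}}x_{ph}\le u_h. \qedhere
\]
\end{proof}

\subsubsection{The cost of the greedy step}

\begin{lemma}\label{lem:greedy}
We have $|\Gamma|\le48\En$.
\end{lemma}
\begin{proof}
Each $v\in\Gamma$ receives $u_v/3$ units of demand in (D2), all from
hyperedges $p$ with $2^{t(p)}\le u_v$. Charging $3/u_v$ to each unit gives
$|\Gamma|\le3\sum_{p\text{ deep}}2^{-t(p)}$.

By the maximality of $t(p)$, and since $z_p\ge1/4$, the light vertices of
level at most $t(p)$ carry at least $1/8$ of $p$. Each of them has
$u_v<2^{t(p)+1}$. Hence $2^{-t(p)}\le16\sum_v x_{pv}/u_v$. Now sum over
$p$, and use $\sum_p x_{pv}/u_v\le y_v$.
\end{proof}

\subsubsection{Expensive alterations are rare}

\begin{lemma}\label{lem:mean}
For every $h\in H$ we have $\Ex[F_h(S_0)]\ge3R_h$.
\end{lemma}
\begin{proof}
For a shallow $p$ we have $c_p(S_0)\ge1-\prod_{v\in S_0}(1-a_{pv})$. By
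independence,
\[
\Ex[c_p(S_0)]\ge1-\prod_{v\text{ light}}(1-48y_va_{pv})
\ge1-e^{-16z_p}\ge3z_p .
\]
The last inequality holds at $z_p=0$ and at $z_p=1/4$, and hence in
between by concavity. Multiply by $w_{ph}$ and sum over $p$.
\end{proof}

\begin{lemma}\label{lem:alter}
For every $h\in H$ we have $|B_h|\cdot\Pr[F_h(S_0)<R_h]\le3$.
\end{lemma}
\begin{proof}
Write $F=F_h$, $R=R_h$ and $g=|B_h|$. We may assume $g\ge4$, and so
$R>0$. Let $B$ consist of the first $g-1$ greedy choices, so that
$F(B)<R$. The greedy gains do not increase. Hence every light vertex has
marginal gain at most $\theta=R/(g-1)$ with respect to $B$.

Put $f(S)=F(S\cup B)-F(B)$. This function is monotone and submodular, it
vanishes on the empty set, and all its marginal gains are at most
$\theta$. Submodularity gives $f(S)\le F(S)$. By Lemma~\ref{lem:mean},
$\mu=\Ex[f(S_0)]\ge3R-R=2R$. The Efron--Stein inequality
\cite[Theorem~3.1]{BLM13} gives
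\begin{align*}
\mathrm{Var}[f(S_0)]
&\le\Ex\Bigl[\sum_{v\in S_0}\bigl(f(S_0)-f(S_0\setminus\{v\})\bigr)^2\Bigr]\\
&\le\theta\,\Ex\Bigl[\sum_{v\in S_0}\bigl(f(S_0)-f(S_0\setminus\{v\})\bigr)\Bigr]
\le\theta\mu ,
\end{align*}
where the last step again uses submodularity. If $F(S_0)<R$ then
$f(S_0)<\mu/2$. By Chebyshev's inequality, this has probability at most
$4\theta/\mu\le2/(g-1)$. Finally, $2g/(g-1)\le3$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
Consider an instance $G$ of \CoverHGraph\ for which $G^{\ge}$ is
$\alpha$-roundable. In polynomial time one can compute a feasible solution
of expected size at most $(16\alpha+240)\En$.
\end{theorem}
\begin{proof}
The output is feasible by Lemma~\ref{lem:feasible}. We have
$|H|+\Ex|S_0|\le48\En$. By Lemma~\ref{lem:alter}, the alterations add at
most $3|H|\le144\En$ vertices in expectation. By Lemma~\ref{lem:greedy},
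$|\Gamma|\le48\En$. Lastly, $\Ex|A|\le16\alpha\En$.
\end{proof}

Combining this with Lemmas~\ref{lem:threshold} and~\ref{lem:hit} gives the
following.

\begin{corollary}\label{cor:sparse}
If $G$ is $\gamma$-sparse and has VC dimension at most $d\ge1$, then in
polynomial time one can compute a feasible solution of expected size
$O\bigl(d\log(2\gamma L)\bigr)\cdot\En$.
\end{corollary}

\section{Applications}\label{sec:apps}

\subsection{Covering by regions with low union complexity}

Consider $m$ Jordan regions in general position whose boundaries pairwise
cross $O(1)$ times. Suppose that the union of any $t$ of them has
complexity at most $t\,\omega(t)$, where $\omega\ge1$ is non-decreasing.
By the technique of Clarkson and Shor, any $t$ of the regions form
$O(t\,\omega(t))$ faces of depth two; see \cite{CS89} and
\cite[Section~4.1]{EHR11}. So the hypergraph is $O(\omega(m))$-sparse. Its
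VC dimension is $O(1)$, because $t$ regions form $O(t^2)$ faces in all.
Corollary~\ref{cor:sparse} now yields the following.

\begin{theorem}
For such regions, \CoverRegions\ has an
$O\bigl(\log(2L\,\omega(m))\bigr)$-approximation.
\end{theorem}

Pseudo-disks have $\omega=O(1)$ \cite{KLPS86}, and fat triangles have
$\omega(t)=O(\log^*t)$ \cite{ABES14}.

\begin{corollary}\label{cor:pseudo}
For disks and pseudo-disks, \CoverRegions\ has an
$O(\log 2L)$-approximation. The ratio is $O(1)$ if the capacities are
within a constant factor of each other, and $O(\log\log n)$ in general.
For fat triangles with uniform capacities, the ratio is
$O(\log\log^*m)$.
\end{corollary}

The ratio $O(\log 2L)$ holds whenever $\gamma=O(1)$, and we mention two
more such cases. The first is domination with hard capacities in
intersection graphs of pseudo-disks, where the traces of size two form a
planar graph \cite{Kes20}. The second is covering the vertices of a planar
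graph by balls, where any $t$ balls form $O(t)$ cells of depth two
\cite{BC26}.

\subsection{Stabbing boxes, and bounded VC dimension}\label{sec:more}

\begin{problem}[\textsc{StabBoxes}]
We are given axis-parallel boxes in $\mathbb{R}^d$, and axis-orthogonal
hyperplanes with hard capacities. Choose as few hyperplanes as possible,
and assign each box to a chosen hyperplane that meets it, within the
capacities.
\end{problem}

\begin{theorem}
\textsc{StabBoxes} has an $O(d)$-approximation, for arbitrary capacities.
\end{theorem}
\begin{proof}
Restrict $G^{\ge}$ to the hyperplanes orthogonal to one axis, ordered
along that axis. A hyperedge now consists of the vertices in an interval
whose level is at least some $t$. Let $\{a,b\}$ be a trace on $X$, with
$\ell(a)\ge\ell(b)$. Then $a$ is the nearest vertex of $X$ of level at
least $\ell(b)$ on one side of $b$. So the restriction is $2$-sparse, and
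by Lemma~\ref{lem:hit} it is $O(1)$-roundable.

A hyperedge of $y$-weight at least $1$ has weight at least $1/d$ on some
axis. Rounding $d\cdot y$ on each axis separately shows that $G^{\ge}$ is
$O(d)$-roundable. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}
If $G$ has VC dimension at most $d\ge1$, then \CoverHGraph\ has an
$O(d\log(2\,\opt))$-approximation, for arbitrary capacities.
\end{theorem}
\begin{proof}
Rounding is used only in (D3), for a vector $y'$ of total weight
$Y\le16\En$. A $(1/Y)$-net for the measure $y'/Y$ hits every member of
$\F$. By Lemma~\ref{lem:threshold} and the $\eps$-net theorem \cite{HW87},
random sampling finds such a net of size $O(dY\log 2Y)$.
\end{proof}

\section{Disks with monotone capacities}\label{sec:monotone}

Sort the disks by decreasing radius, breaking ties by decreasing capacity.
If the capacities are monotone, the disks of level at least $t$ form a
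prefix of this order. We show that the dependence on $L$ can then be
removed. To do so, we cut the disks into pieces that all face the same
way.

\subsection{Cutting the disks into pieces}

We use eight coordinate frames, rotated by multiples of $45^\circ$. In each
frame, a \emph{cell} is a half-open square of a dyadic grid. Any two cells
of a frame are nested or disjoint.

Let $D$ be a disk with center $(c_x,c_y)$ and radius $r$, and let $s$ be
the power of two in $(r/40,r/20]$. Let $Q$ be a cell of side $s$ that meets
$D$. We call $D\cap Q$ a \emph{piece} of $D$ if
\[
Q\subseteq D\qquad\text{or}\qquad
Q\subseteq(c_x,c_x+r)\times(c_y,c_y+r).
\]
Each disk has $O(1)$ pieces.

Every point of $D$ lies in a piece of $D$ in at least one frame. Indeed, if
the point is within $0.9r$ of the center, then its cell is contained in
$D$. Otherwise, choose a frame in which its direction from the center is
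between $22.5^\circ$ and $67.5^\circ$. Both of its coordinates relative to
the center then lie in $[0.34r,0.93r]$, so its cell satisfies the second
condition.

Fix a frame. A piece $a$ with cell $Q$ has the form
$\{(x,y)\in Q:y\le g_a(x)\}$. Here $g_a\equiv+\infty$ if $Q\subseteq D$.
Otherwise $g_a(x)=c_y+\sqrt{r^2-(x-c_x)^2}$, which is strictly decreasing
on the $x$-range of $Q$. Order the pieces according to the order of their
disks. The sides of their cells do not increase along this order.

\begin{lemma}\label{lem:interval}
If the piece $b$ comes after the piece $a$, then the set of $x$ in their
common range with $g_b(x)>g_a(x)$ is an interval, possibly empty.
\end{lemma}
\begin{proof}
This is clear if either function is infinite. Otherwise, let $c_a,c_b$ be
the $x$-coordinates of the two centers, and let $r_a\ge r_b$ be the radii.
The slope of $g_a$ is a fixed decreasing function of $(x-c_a)/r_a$, and
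similarly for $g_b$. So $(g_b-g_a)'$ has the sign of
$(x-c_a)/r_a-(x-c_b)/r_b$, which is non-increasing in $x$. Thus $g_b-g_a$
is unimodal.
\end{proof}

\subsection{The pieces are sparse}

The \emph{piece hypergraph} of the frame has the pieces as its vertices.
For each point and each prefix of the order, it has a hyperedge consisting
of the pieces in the prefix that contain the point.

\begin{lemma}\label{lem:pieces}
The piece hypergraph is $5$-sparse.
\end{lemma}
\begin{proof}
Fix a set $X$ of pieces, and insert them in order. Let $Q$ be the cell of a
piece of $X$. At any moment, consider the inserted pieces $a$ whose cells
contain $Q$. Let $M$ be the upper envelope of their functions $g_a$ over
the $x$-range of $Q$. The \emph{owner} of $x$ is the earliest of these
pieces with $g_a(x)=M(x)$.

The envelope is identically $\pm\infty$, or else it is continuous and
strictly decreasing. So $\{x:(x,M(x))\in Q\}$ is an interval. Split this
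interval into maximal subintervals with a common owner, and call them the
\emph{arcs} of $Q$.

\emph{Inserting a piece.} Let $b$ be a piece with cell $Q$. Let $\Phi$ and
$\Phi'$ be the numbers of arcs of $Q$ just before and just after $b$ is
inserted. Let $q$ be the number of earlier pieces $a$ such that $\{a,b\}$
is a trace on $X$. We claim that
\begin{equation}\label{eq:amort}
q\le\Phi-\Phi'+4 .
\end{equation}
The piece $b$ becomes the owner exactly on $K=\{x:g_b(x)>M(x)\}$, where $M$
is the old envelope. By Lemma~\ref{lem:interval}, $K$ is an interval. So
$b$ creates at most one new arc and splits at most one old arc, while every
old arc contained in $K$ disappears. It suffices to find $q-2$ old arcs
inside $K$.

Let $a_1,\ldots,a_q$ be the earlier pieces in question. For each $i$ there
is a point $(x_i,y_i)\in a_i\cap b$ that lies in no other piece of $X$
preceding $b$. The cell of $a_i$ contains $Q$, and $a_i$ owns $x_i$ before
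$b$ is inserted. So the $x_i$ are distinct, and we may assume that
$x_1<\cdots<x_q$.

Let $1<i<q$. Since $(x_1,y_1)\notin a_i$, we have
\[
y_i\le M(x_i)=g_{a_i}(x_i)\le g_{a_i}(x_1)<y_1 .
\]
Hence $(x_i,M(x_i))\in Q$, and $x_i$ lies in an arc owned by $a_i$. This
arc lies between $x_{i-1}$ and $x_{i+1}$, because these two values have
other owners. For $j=i\pm1$ we have $g_b(x_j)\ge y_j>g_{a_i}(x_j)$. By
Lemma~\ref{lem:interval}, $g_b>g_{a_i}=M$ on the whole arc. So the arc is
contained in $K$, which proves \eqref{eq:amort}.

\emph{Passing to smaller cells.} The cells of the pieces of $X$ form a
forest under inclusion. Let $\Phi_{\rm in}(Q)$ be the number of arcs of $Q$
just before its first piece is inserted. Let $\Phi_{\rm out}(Q)$ be their
number just after its last piece is inserted. A root has
$\Phi_{\rm in}=0$.

Suppose $Q$ has children $Q_1,\ldots,Q_c$. The initial envelope of each
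child is the restriction of the final envelope $M$ of $Q$. Since $M$ is
monotone, the sets $\{x:(x,M(x))\in Q_i\}$ are disjoint intervals. They are
contained in the union of the arcs of $Q$. Therefore
$\sum_i\Phi_{\rm in}(Q_i)\le\Phi_{\rm out}(Q)+c$. Summing over the forest
gives $\sum_Q\bigl(\Phi_{\rm in}(Q)-\Phi_{\rm out}(Q)\bigr)\le|X|$.

Adding \eqref{eq:amort} over all $b\in X$ now bounds the number of traces
of size two by $5|X|$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:monotone}
For disks in the plane with monotone capacities, \CoverRegions\ has an
$O(1)$-approximation. This includes disks of arbitrary radii with uniform
capacities, and congruent disks with arbitrary capacities.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it is enough to show that $G^{\ge}$ is
$O(1)$-roundable. Given $\F$ and $y$, give each piece eight times the
weight of its disk. The total weight grows by a constant factor.

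A member of $\F$ consists of the disks in some prefix that contain some
point, and it has $y$-weight at least $1$. So in one of the eight frames,
the corresponding hyperedge of the piece hypergraph has weight at least
$1$. Assign the member to that frame. By Lemmas~\ref{lem:pieces}
and~\ref{lem:hit}, each frame can be rounded with a constant factor loss.
Return the disks of the chosen pieces.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In both constructions we place many points at a single location. No
location lies on the boundary of a disk, so the points can be perturbed to
be distinct.

\subsection{The integrality gap for disks}

We start from a version of the set system that Pach and Tardos \cite{PT13}
used to bound the size of $\eps$-nets for rectangles. The disks will
enforce three sides of each rectangle, and the capacities will enforce the
fourth.

Fix $q\ge6$, and call the elements of $\{0,1,2\}^q$ \emph{words}. An
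\emph{item} is a pair $(k,w)$, where $1\le k\le q$ and $w$ is a word. A
\emph{walk} is a sequence of words $w^0,\ldots,w^q$ in which $w^k$ differs
from $w^{k-1}$ at most in coordinate $k$. It \emph{uses} the item $(k,w)$
if $w^{k-1}=w^k=w$. A walk is \emph{long} if it uses at least $q/6$ items.

\begin{lemma}\label{lem:walk}
If a set $I$ contains at least half of the $q3^q$ items, then some long
walk uses only items of $I$.
\end{lemma}
\begin{proof}
Let $g_k(w)$ be the largest number of items used by a partial walk
$w^0,\ldots,w^k=w$ that uses only items of $I$. In particular
$g_0\equiv0$.

Consider three words that differ only in coordinate $k$, and let
$A\ge B\ge C$ be their values under $g_{k-1}$. A step between different
words is always allowed, so their values under $g_k$ are at least $B$, $A$
and $A$. Their sum thus grows by at least $A-C$. If $A=C$ and $(k,w)\in I$
for one of the three words $w$, the sum grows by at least one.

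So the sum never drops, and it grows by at least one whenever one of the
three items is in $I$. Hence $\sum_w g_q(w)\ge|I|/3\ge 3^q q/6$, and some
word has $g_q(w)\ge q/6$.
\end{proof}

\begin{theorem}\label{thm:gap}
For every $q\ge6$ there is an instance of \CoverRegions\ with disks for
which $L\le3^q$, $\log\log n=O(q)$ and $\opt\ge(q/12)\En$. Hence the
bounds of Corollary~\ref{cor:pseudo} for disks are tight for this LP.
\end{theorem}
\begin{proof}
A walk is determined by its last word $a$ and its first word $b$. Put
$\nu(b)=\sum_i b_i3^{i-1}$. For an item $(k,w)$, put
\[
\lo=\sum_{i\ge k}w_i3^{i-1}\qquad\text{and}\qquad\hi=\lo+3^{k-1}-1 .
\]
Say that $a$ \emph{matches} the item if $a_i=w_i$ for all $i\le k$. The
walk $(a,b)$ uses the item exactly when $a$ matches it and
$\lo\le\nu(b)\le\hi$.

\emph{The disks.} Choose $0<\eta\le1/10$ with $36\cdot3^q\eta^2<1/2$, and
put $\xi(a)=\sum_i a_i\eta^i$. For the item $(k,w)$, put
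\[
c=\sum_{i\le k}w_i\eta^i,\qquad \kappa=4\cdot3^q\eta^{-2k},\qquad
h=\hi+\tfrac12 .
\]
If $a$ matches the item then $|\xi(a)-c|\le3\eta^{k+1}$, and otherwise
$|\xi(a)-c|\ge\eta^k/2$. So the quantity
\begin{equation}\label{eq:parab}
\kappa\,(\xi(a)-c)^2+\nu(b)-h
\end{equation}
is negative if $a$ matches and $\nu(b)\le\hi$, and it is positive
otherwise.

Locate the walk at $(\xi(a),\eps\nu(b))$. Represent the item by the disk of
radius $1/(2\kappa\eps)$ whose top point is $(c,\eps h)$. The location lies
in the disk exactly when the sum of \eqref{eq:parab} and
$\kappa\eps^2(\nu(b)-h)^2$ is at most $0$. For small $\eps>0$, this happens
exactly when $a$ matches and $\nu(b)\le\hi$.

\emph{The capacities.} Let $T=3^q$ and $N=q\,27^q+1$. Place
$N^{T-\nu(b)}$ points at the location of each long walk $(a,b)$. Give each
item the capacity $9^qN^{T-\lo}$. There are $9^q$ walks, so this capacity
suffices for the points of all the walks that use the item. Also $L\le T$
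and $n\le9^qN^T$, so $\log\log n=O(q)$.

Set $y_v=6/q$ for every item, and spread each point evenly over the items
that its walk uses. This is a feasible LP solution, so $\En\le6\cdot3^q$.

Now choose at most half of the items. By Lemma~\ref{lem:walk}, some long
walk $(a,b)$ uses none of them. Every chosen disk containing its location
then has $\lo>\nu(b)$. These disks have total capacity at most
$q3^q\cdot9^qN^{T-\nu(b)-1}<N^{T-\nu(b)}$, so they cannot serve the points
there. Hence $\opt\ge q3^q/2$.
\end{proof}

\subsection{Covering by weighted disks}

The heavy disks pay for the alterations, so our algorithm depends on all
disks having the same cost. We show that this assumption cannot be dropped.
As in \cite{CN06}, each element of a set cover instance becomes a free
gadget that is slightly short of capacity. In the plane the gadgets have to
cross, and we make the crossings harmless by using shortages of very
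different sizes. The routing of the gadgets is similar to that of
\cite{PW01}.

\begin{theorem}\label{thm:hard}
For every constant $c$, it is NP-hard to approximate the minimum weight
version of \CoverRegions\ within a factor of $c$. This holds even for disks
with uniform capacities and weights in $\{0,1\}$.
\end{theorem}
\begin{proof}
For large $B$, minimum dominating set in graphs of maximum degree $B$ is
NP-hard to approximate within $\ln B-O(\ln\ln B)$ \cite{CC08}. So there is
a constant $B=B(c)$ for which the following is NP-hard to approximate
within $c$: set cover in which every set has at most $B$ elements, and
every element is in at most $B$ sets.

Take such an instance, with elements $1,\ldots,N$ and sets
$1,\ldots,m_0$, where $m_0\ge2$. Color the elements greedily with $K=B^2$
colors, so that no set contains two elements of the same color. Let
$h_j(s)$ be the element of color $j$ in the set $s$, or $0$ if there is
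none.

\emph{Tracks.} Put $W=10N$, $\eps_j=(100W)^{-j}$ and
$o_j=\sum_{i<j}\eps_i/(2W)$. The \emph{track} of an element $a$ of color
$j$ is the polygonal line through the points
\[
\bigl(sW,\ a-h_j(s)+o_j\bigr),\qquad s=1,\ldots,m_0 .
\]
Its slopes are multiples of $1/W$, of absolute value at most $1/10$. Tracks
of the same color are vertical translates of each other by integers.

The \emph{sites} of the track are its points whose $x$-coordinate is a
multiple of $\eps_j$. Even multiples are \emph{joints}, and odd multiples
are \emph{centers}. The vertices of the track are joints. Around each center
place a \emph{link}, which is a disk of color $j$, radius $1.5\eps_j$ and
weight $0$. A link contains its center and the two neighboring joints, and
no other site of color $j$.

No site of color $j$ lies in a link of color $j'>j$. To see this, note that
at an $x$-coordinate in $\eps_j\mathbb{Z}$, every track of color $i$ has
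height in $o_i+(\eps_j/W)\mathbb{Z}$. Moreover, $o_{j'}-o_j$ lies between
$0.5\,\eps_j/W$ and $0.6\,\eps_j/W$. So the site is at vertical distance at
least $0.4\,\eps_j/W\ge40\eps_{j'}$ from every track of color $j'$.

For each set $s$, add a \emph{set disk} of radius $1/4$ and weight $1$,
centered at $(sW,0)$. If $a\in s$, this disk contains the joint of the
track of $a$ at $x=sW$. If $a\notin s$, the disk is at distance more than
$1/2$ from that track.

\emph{Points and capacities.} Let $Z$ be the total number of links, and put
$R_j=(Z+1)^j$. Every disk has capacity $u=2R_K$. Place $R_j$ points at each
joint of color $j$, and $u-R_j$ points at each center of color $j$. Since
$K$ is a constant, the construction has polynomial size.

\emph{From a set cover to a solution.} Take all the links, and the set disks
of the cover. On each track, choose one joint that lies in a chosen set
disk, and assign its points to that disk. A set disk receives at most
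$\sum_jR_j\le u$ points.

Assign each center to its own link. Assign each joint to the left of the
chosen one to the link on its right, and each joint to the right of the
chosen one to the link on its left. Every link then receives exactly $u$
points.

\emph{From a solution to a set cover.} Suppose that the chosen set disks
leave some element $a$, of color $j$, uncovered. Let $P$ start as the set of
sites on the track of $a$. As long as some link contains a site of $P$ but
its center is not in $P$, add that center to $P$. Let $\mathcal{C}$ be the
set of links that meet the final set $P$.

Each added center has a smaller color than the site that caused its
addition. So all added centers have color less than $j$, and they lie within
distance $1.5\sum_i\eps_i<1/100$ of the track. Hence no chosen set disk meets
$P$, and the points at $P$ can be served only by $\mathcal{C}$.

If the track has $z$ links, then it holds $zu+R_j$ points. Every other link
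of $\mathcal{C}$ contributes at least $u-R_{j-1}$ points at its center. So
the number of points at $P$ is at least
\[
|\mathcal{C}|\,u+R_j-ZR_{j-1}>|\mathcal{C}|\,u ,
\]
and the solution is infeasible. Thus the feasible solutions give set covers
of the same cost, and the two problems have the same optimum.
\end{proof}

\section{Conclusions}\label{sec:concl}

For unweighted covering, hard capacities cost only a constant factor more
than the corresponding priorities. For disks with uniform or monotone
capacities, this gives a constant factor approximation without enlarging or
duplicating any disk.

Two questions remain. The first is whether disks with arbitrary capacities
admit a constant ratio. By Theorem~\ref{thm:gap}, this would need a stronger
lower bound on the optimum than the natural LP. The second is the correct
ratio for weighted disks, which is now known to be super-constant unless
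$\mathsf{P}=\mathsf{NP}$, and at most $O(\log n)$.

\end{document}
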